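\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\step}[2]{\medskip\noindent\underline{\textbf{#1}:\ #2}\ }
\DeclareMathOperator{\realpart}{Re}
\DeclareMathOperator{\imagpart}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the lifespan estimate for cubic DNLS]
{A short proof of the lifespan estimate for cubic derivative nonlinear
Schr\"odinger equations in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the explicit lower bound, due to Sagawa and Sunagawa,
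for the lifespan of small solutions to one-dimensional cubic derivative
nonlinear Schr\"odinger equations. The hypotheses and the constant are
unchanged. An energy estimate shows that the rescaled solutions form a
precompact family in the slow time $\eps^2\log t$, and the Riemann--Lebesgue
lemma identifies their limit. This replaces the pointwise expansion of the
nonlinear term and the perturbation theory for the profile equation.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and the main result}\label{sec_intro}

We study the time of existence for the Cauchy problem
\begin{align}
 \left\{\begin{array}{cl}
  i\pa_t u+\frac12\pa_x^2u=N(u,\pa_xu), & t>0,\ x\in\R,\\
  u(0,x)=\eps\varphi(x), & x\in\R,
 \end{array}\right.
 \label{nls}
\end{align}
as $\eps\to+0$. Here $N$ is a complex polynomial, homogeneous of degree three
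in $(u,\cc{u},u_x,\cc{u_x})$, and $\varphi\in H^3\cap H^{2,1}(\R)$ is fixed.
Our conventions are $\jb{x}=(1+x^2)^{1/2}$,
\[
 \op{F}\phi(\xi)=\hat\phi(\xi)
 =\frac{1}{\sqrt{2\pi}}\int_\R e^{-ix\xi}\phi(x)\,dx,
 \qquad \|\phi\|_{H^s}=\|\jb{\xi}^s\hat\phi\|_{L^2},
\]
and $\|\phi\|_{H^{2,1}}=\|\jb{x}\phi\|_{H^2}$.

Since free waves decay like $t^{-1/2}$, the nonlinearity takes effect when
$\eps^2\log t$ is of order one. We assume
\begin{align}
 N(e^{i\theta},0)=e^{i\theta}N(1,0),\qquad\theta\in\R.
 \label{cond}
\end{align}
This says that $|u|^2u$ is the only monomial without derivatives that may occur
in $N$. Define polynomials $\nu,\nu_1,\nu_2,\nu_3$ of degree at most three by
\begin{align}
 N(z,i\xi z)=\nu(\xi)|z|^2z+\nu_1(\xi)z^3+\nu_2(\xi)|z|^2\cc{z}
 +\nu_3(\xi)\cc{z}^3,\qquad \xi\in\R.
 \label{def_nu}
\end{align}
Thus $\nu(\xi)=\frac{1}{2\pi i}\oint_{|z|=1}N(z,i\xi z)z^{-2}\,dz$. We define
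$\tilde\tau_0\in(0,+\infty]$ by
\begin{align}
 \frac{1}{\tilde\tau_0}
 =2\sup_{\xi\in\R}\bigl(|\hat\varphi(\xi)|^2\imagpart\nu(\xi)\bigr).
 \label{def_tau}
\end{align}
The supremum is finite and non-negative, because $\jb{\xi}^2\hat\varphi$ is
bounded.

Small solutions are known to be global when $\imagpart\nu\le0$ on $\R$ (see
\cite{HN2}, \cite{HNS}). Without this sign condition, Sunagawa \cite{Su} found
the role of $\tilde\tau_0$ for gauge-invariant $N$ and for smoother, more
localized data. For derivative-free cubic terms that violate \eqref{cond},
Murphy and Pusateri \cite{MP} proved existence up to time $\exp(c\eps^{-2})$
with some $c>0$. The following theorem is due to Sagawa and Sunagawa \cite{SS}
(see also \cite[Chapter 2]{Sa}).

\begin{thm}\label{thm_main}
Let $\varphi\in H^3\cap H^{2,1}(\R)$ and let $N$ satisfy \eqref{cond}. Denote
by $T_\eps$ the supremum of all $T>0$ for which \eqref{nls} has a unique
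solution in $C([0,T);H^3\cap H^{2,1}(\R))$. Then
\[
 \liminf_{\eps\to+0}\eps^2\log T_\eps\ge\tilde\tau_0.
\]
\end{thm}

The proof in \cite{SS} expands the profiles of $N$, $\pa_xN$ and $\pa_x^2N$
with remainders in $L^\infty$, removes the oscillating terms by integrating by
parts in time, and applies a stability lemma to the resulting ordinary
differential equation. Its energy estimates rely on two lemmas from \cite{HNP}
about a nonlocal gauge transformation that depends on the solution. Our aim is
to prove Theorem~\ref{thm_main} without these tools. We use two observations.
\begin{itemize}
\item[(i)] Suppose that the solution has size $K\eps$ in the pointwise sense.
An energy estimate that is linear in the energy then loses only a factor
$t^{CK^2\eps^2}$, which is \emph{bounded} for $t\le e^{\sigma/\eps^2}$. So the
rescaled profiles are precompact, and it suffices to find the \emph{weak} limit
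of the nonlinear term. The limit equation does not involve $K$, and this closes
the bootstrap.
\item[(ii)] The coefficients responsible for the loss of derivatives are
dominated by a small multiple of $\pa_x\arctan(x/t)$. One explicit multiplier,
independent of the solution, therefore recovers the derivative.
\end{itemize}
The only result on \eqref{nls} that we quote is local existence, which is also
quoted in \cite{SS}. Since (i) is a compactness argument, it gives no explicit
bound on how small $\eps$ must be.

Several ingredients come from earlier work. The operators $\op{J}$, $\op{Z}$
and the cubic correction to $\op{J}u$ are used as in Hayashi--Naumkin
\cite{HN2} and \cite{SS}. We obtain that correction from a single identity, of
a kind found in \cite{LS}, rather than monomial by monomial. The multiplier in
(ii) is an instance of Doi's method \cite{Doi}, which was applied to nonlinear
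equations in \cite{Chi2} and \cite{HNP}. Our bootstrap norm is similar to the
one in \cite{MP}. Averaging by compactness is classical in the theory of fast
singular limits (see \cite{Sch}), but we have not seen it applied to the
present problem.

Section~\ref{sec_prelim} contains the linear estimates. In
Section~\ref{sec_apriori} we prove an a priori bound, and in
Section~\ref{sec_proof} we deduce the theorem from it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on the linear equation}\label{sec_prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of
$L^2(\R)$, the latter being linear in the first argument. In this section
$t\ge1$, and $C$ denotes absolute constants.

\subsection{Vector fields and the free propagator}
The operators $\op{L}=i\pa_t+\frac12\pa_x^2$, $\op{J}=x+it\pa_x$ and
$\op{Z}=x\pa_x+2t\pa_t$ satisfy $[\pa_x,\op{J}]=1$, $[\pa_x,\op{Z}]=\pa_x$ and
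\begin{align}
 \op{L}\op{J}=\op{J}\op{L},\qquad \op{L}\op{Z}=(\op{Z}+2)\op{L},\qquad
 \op{J}\pa_x=\op{Z}+2it\op{L}.
 \label{comm}
\end{align}
Put $\op{U}(t)=e^{it\pa_x^2/2}$ and $\op{V}(t)=\op{F}e^{ix^2/2t}\op{F}^{-1}$.
Then $\op{J}=\op{U}(t)x\,\op{U}(-t)$, and expanding the square in the kernel of
$\op{U}(t)$ gives
\begin{align}
 \bigl(\op{U}(t)\op{F}^{-1}g\bigr)(t\xi)
 =t^{-1/2}e^{i\omega}\bigl(\op{V}(t)g\bigr)(\xi),
 \qquad \omega=\frac{t\xi^2}{2}-\frac{\pi}{4}.
 \label{factor}
\end{align}
The operators $\op{V}(t)$ are unitary on $L^2$ and tend strongly to the
identity as $t\to\infty$. By the Cauchy--Schwarz inequality,
\begin{align}
 \|(\op{V}(t)-1)g\|_{L^\infty}
 \le\bigl\|x^{-1}(e^{ix^2/2t}-1)\bigr\|\,\|x\op{F}^{-1}g\|
 \le Ct^{-1/4}\|g'\|.
 \label{est_V}
\end{align}

\subsection{An energy inequality without loss of derivatives}

\begin{lem}\label{lem_linear}
There is an absolute constant $\eta_0>0$ with the following property. Let
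$w,r\in C([1,T];L^2)$ and $q_1,q_2\in C([1,T];W^{1,\infty})$ satisfy
\[
 \op{L}w=q_1w_x+q_2\cc{w_x}+r,\qquad
 |q_j|\le\frac{\eta}{t\jb{x/t}^{2}},\qquad
 |\pa_xq_j|\le\frac{\eta}{t\jb{x/t}}
\]
with $0\le\eta\le\eta_0$, the equation holding in the sense of distributions.
Then, for $1\le t\le T$,
\[
 \|w(t)\|^2\le C\|w(1)\|^2
 +C\int_1^t\Bigl(\frac{\eta}{\tau}\|w(\tau)\|^2
 +\|r(\tau)\|\,\|w(\tau)\|\Bigr)d\tau.
\]
\end{lem}

\begin{proof}
By Friedrichs' commutator lemma, the mollifications of $w$ in $x$ solve the
same equation with remainders that tend to $r$ in $L^1(1,T;L^2)$. So we may
assume $w\in C^1([1,T];H^\infty)$. Set $D=-i\pa_x$, $S=\sgn D$ and
\[
 \rho=\frac{1}{1+ix/t},\qquad m=\arctan\frac{x}{t},\qquad
 \|v\|_*^2=\bigl\||D|^{1/2}(\rho v)\bigr\|^2+\|v\|^2.
\]
Note that $|\rho|=\jb{x/t}^{-1}$, $|\rho_x|\le1$, $m_x=|\rho|^2/t$ and
$|m_t|+|m_{xx}|\le C/t$.

We need two elementary bounds. First,
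$\widehat{\rho v}(\xi)=\int_0^\infty e^{-s}\hat v(\xi+s/t)\,ds$. For $h>0$ we
have $\bigl||\xi+h|-|\xi|\bigr|\le h$ and
$\jb{\xi}|\sgn(\xi+h)-\sgn\xi|\le2(1+h)$. Minkowski's inequality therefore
gives
\begin{align}
 \bigl\|[|D|,\rho]v\bigr\|+\bigl\|[S,\rho]v\bigr\|_{H^1}\le C\|v\|.
 \label{est_comm}
\end{align}
Second, for a Lipschitz function $f$,
\begin{align}
 \|fv\|_{H^{1/2}}\le C M\|v\|_*,\qquad
 M=\|f/\rho\|_{L^\infty}+\|f_x\|_{L^\infty}.
 \label{est_prod}
\end{align}
To see this, let $\Delta_hv=v(\cdot+h)-v$. The product rule for $\Delta_h$,
applied to $fv$ and to $\rho v$, gives
$\|\Delta_h(fv)\|\le M(\|\Delta_h(\rho v)\|+h\|v\|)$. It remains to recall that
$\|g\|_{H^{1/2}}^2$ is comparable to
$\|g\|^2+\int_0^1\|\Delta_hg\|^2h^{-2}dh$.

From \eqref{est_comm}, and from \eqref{est_prod} with $f=m\rho$, we get
\begin{align}
 \|Sv\|_*+\|mv\|_*\le C\|v\|_*.
 \label{est_Sm}
\end{align}
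For $f=q_1/\cc{\rho}$ we have $M\le3\eta/t$ and
$(q_1w_x,v)=(\pa_x(fw),\rho v)-(f_xw,\rho v)$. The term $q_2\cc{w_x}$ is
treated in the same way, since conjugation preserves the $H^{1/2}$ norm. Hence
\eqref{est_prod} yields
\begin{align}
 |(\op{L}w,v)|\le\frac{C\eta}{t}\|w\|_*\|v\|_*+\|r\|\,\|v\|.
 \label{est_source}
\end{align}
In particular, with an absolute constant $C_1$,
\begin{align}
 \frac{d}{dt}\|w\|^2=2\imagpart(\op{L}w,w)
 \le\frac{C_1\eta}{t}\|w\|_*^2+2\|r\|\,\|w\|.
 \label{est_mass}
\end{align}

Now let $I=\realpart(mSw,w)$. Substituting $w_t=\frac i2w_{xx}-i\op{L}w$ and
using $DS=|D|$, we find
\begin{align*}
 \frac{dI}{dt}={}&\frac1t\realpart\bigl(\rho|D|w,\rho w\bigr)
 +\realpart\Bigl(\bigl(m_t-\tfrac i2m_{xx}\bigr)Sw,w\Bigr)\\
 &+\imagpart\bigl(\op{L}w,\,mSw+S(mw)\bigr).
\end{align*}
By \eqref{est_comm}, the first two terms add up to at least
$t^{-1}(\|w\|_*^2-C\|w\|^2)$. The third is bounded by means of
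\eqref{est_source} and \eqref{est_Sm}. For small $\eta_0$ this gives
\[
 \frac{dI}{dt}\ge\frac{1}{2t}\|w\|_*^2-\frac Ct\|w\|^2-C\|r\|\,\|w\|.
\]
Combining this with \eqref{est_mass}, we obtain
\[
 \frac{d}{dt}\bigl(\|w\|^2-2C_1\eta I\bigr)
 \le\frac{C\eta}{t}\|w\|^2+C\|r\|\,\|w\|.
\]
Since $2C_1\eta|I|\le\frac12\|w\|^2$ for small $\eta_0$, the lemma follows by
integration.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A priori estimate}\label{sec_apriori}

From now on we translate time by one unit. Thus
$u\in C([1,T];H^3\cap H^{2,1})$ denotes a solution of
\begin{align}
 \op{L}u=N(u,u_x),\qquad u(1)=\eps\varphi,
 \label{nls1}
\end{align}
where $N$ satisfies \eqref{cond}. We put $\alpha(t)=\op{F}\op{U}(-t)u(t)$ and
\begin{align*}
 E(t)&=\|u(t)\|_{H^3}+\|\op{J}u(t)\|_{H^2}
 =\|\jb{\xi}^3\alpha(t)\|+\|\jb{\xi}^2\pa_\xi\alpha(t)\|,\\
 A(t)&=\|\jb{\xi}^2\alpha(t)\|_{L^\infty}+t^{-1/4}E(t).
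\end{align*}
Both functions are continuous in $t$. Also $E(1)=\eps E_0$, where $E_0$ depends
only on $\varphi$.

\begin{lem}\label{lem_apriori}
For each $\sigma\in(0,\tilde\tau_0)$ there exist $K,\eps_0>0$ such that, if
$0<\eps\le\eps_0$ and $T\le e^{\sigma/\eps^2}$, then $A(t)<K\eps$ on $[1,T]$.
\end{lem}

We bound $E$ in \S\ref{sec_energy}, and we complete the proof of this lemma by
compactness in \S\ref{sec_limit}.

\subsection{$L^2$-estimates}\label{sec_energy}
In this subsection the constants depend only on $N$.

\begin{lem}\label{lem_energy}
There exist $\delta_0>0$ and $C_0\ge1$ such that, if
$A(t)\le\delta\le\delta_0$ on $[1,T]$, then
\[
 E(t)\le C_0E(1)\,t^{C_0\delta^2},\qquad 1\le t\le T.
\]
\end{lem}

\begin{proof}
We take $\delta_0\le1$. Call $r\in C([1,T];L^2)$ a \emph{remainder} if
$\|r(t)\|\le C\delta^2t^{-1}E(t)$.

\step{Step 1}{Pointwise bounds.}
Applying \eqref{factor} and \eqref{est_V} to $g=(i\xi)^j\alpha$ gives
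$|\pa_x^ju|\le C\delta t^{-1/2}$ for $j\le2$. For $j\le1$ we also have
$x\pa_x^ju=\op{J}\pa_x^ju-it\pa_x^{j+1}u$ and
$|\op{J}\pa_x^ju|\le CE\le C\delta t^{1/4}$. Therefore
\begin{align}
 \jb{x/t}\bigl(|u|+|u_x|\bigr)+|u_{xx}|\le C\delta t^{-1/2}.
 \label{decay}
\end{align}
In particular $N$ and $\pa_xN$ are remainders. Since
$\op{Z}u=\op{J}u_x-2itN$ by \eqref{comm}, it follows that
$\op{Z}u\in C([1,T];H^1)$ and
\begin{align}
 \|\op{Z}u\|_{H^1}\le CE.
 \label{est_Z}
\end{align}

\step{Step 2}{Equations for $\pa_x^3u$ and $\pa_x\op{Z}u$.}
Let $q_1=\pa N/\pa u_x$ and $q_2=\pa N/\pa\cc{u_x}$. They are quadratic in
$(u,\cc{u},u_x,\cc{u_x})$, so by \eqref{decay} they satisfy the bounds in
Lemma~\ref{lem_linear} with $\eta=C\delta^2$. We have
$\op{L}\pa_x^3u=\pa_x^3N$ and $\op{L}\pa_x\op{Z}u=\pa_x(\op{Z}+2)N$. By the
Leibniz rule, both $w=\pa_x^3u$ and $w=\pa_x\op{Z}u$ satisfy
\[
 \op{L}w=q_1w_x+q_2\cc{w_x}+r.
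\]
Up to conjugation, each term of $r$ has two factors among $u,u_x,u_{xx}$ and a
third among $u,u_x,u_{xx},u_{xxx},\op{Z}u,\pa_x\op{Z}u$. By \eqref{decay} and
\eqref{est_Z}, $r$ is a remainder.

\step{Step 3}{Equation for $\op{J}u$.}
Let $f_1,f_2,f_3\in\{u,u_x,\cc{u},\cc{u_x}\}$. Put $k_j=1$ if $f_j$ is $u$ or
$u_x$, and $k_j=-1$ otherwise. The function $g_j=(k_jx+it\pa_x)f_j$ is one of
$\op{J}u$, $\op{J}u_x$, $-\cc{\op{J}u}$, $-\cc{\op{J}u_x}$, so
$\|g_j\|_{H^1}\le CE$. With $k=k_1+k_2+k_3$ we have
\begin{align}
 (kx+it\pa_x)(f_1f_2f_3)=g_1f_2f_3+f_1g_2f_3+f_1f_2g_3=:G.
 \label{leibniz}
\end{align}
The case $f_1f_2f_3=|u|^2u$, in which $k=1$, shows that $\op{J}(|u|^2u)$ is a
remainder.

By \eqref{cond}, every other monomial of $N$ has the form $f_1f_2\pa_xf_3$ with
$f_3\in\{u,\cc{u}\}$. Since $k$ is odd, it is not zero, and we can eliminate
$x$ between \eqref{leibniz} and the definition of $g_3$:
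\[
 f_1f_2\pa_xf_3=\frac{k_3}{k}\pa_x(f_1f_2f_3)
 +\frac{1}{it}\Bigl(f_1f_2g_3-\frac{k_3}{k}G\Bigr).
\]
For any indices $a,b,c$, the bound \eqref{decay} gives
\[
 \|\op{J}(f_af_bg_c)\|
 \le C\bigl(\|xf_af_b\|_{L^\infty}+t\|f_af_b\|_{W^{1,\infty}}\bigr)
 \|g_c\|_{H^1}\le C\delta^2E.
\]
Hence $N=\pa_xP+R$, where $P$ is a homogeneous cubic polynomial in
$(u,\cc{u},u_x,\cc{u_x})$ and $\op{J}R$ is a remainder. By \eqref{comm},
$\op{J}\pa_xP=\op{L}(2itP)+(\op{Z}+2)P$, so that
\[
 \op{L}(\op{J}u-2itP)=(\op{Z}+2)P+\op{J}R.
\]
Both $P$ and $\op{Z}P$ are remainders by \eqref{decay} and \eqref{est_Z}. Thus
the right-hand side is a remainder.

\step{Final step}{Gronwall's inequality.}
Let $w_1=u$, $w_2=\op{J}u-2itP$, $w_3=\pa_x^3u$ and $w_4=\pa_x\op{Z}u$. The
energy $E$ is comparable to
$\|u\|+\|\op{J}u\|+\|\pa_x^3u\|+\|\pa_x\op{J}u_x\|$, and
\[
 \|w_2-\op{J}u\|+\|w_4-\pa_x\op{J}u_x\|=2t\|P\|+2t\|\pa_xN\|\le C\delta^2E.
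\]
So $E^2$ is comparable to $\sum_j\|w_j\|^2$ when $\delta_0$ is small. We apply
Lemma~\ref{lem_linear} to each $w_j$, taking $q_1=q_2=0$ for $w_1$ and $w_2$.
Adding the results gives
\[
 E(t)^2\le CE(1)^2+C\delta^2\int_1^tE(\tau)^2\,\frac{d\tau}{\tau},
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\subsection{The limit of $\alpha$ in the slow time}\label{sec_limit}
We now prove Lemma~\ref{lem_apriori} with
\[
 K=K_0+C_0E_0+1,\qquad
 K_0=(1-\sigma/\tilde\tau_0)^{-1/2}\|\jb{\xi}^2\hat\varphi\|_{L^\infty}.
\]
Below, $C$ may depend on $N$, $\varphi$, $\sigma$ and $K$, but not on $n$.

Suppose that no $\eps_0$ works for this $K$. Since $A(1)<K\eps$ and $A$ is
continuous, there are $\eps_n\to0$, solutions $u_n$ and times
$T_n\le e^{\sigma/\eps_n^2}$ such that the corresponding quantities satisfy
\[
 A_n(t)\le K\eps_n\ \text{ on }[1,T_n],\qquad A_n(T_n)=K\eps_n.
\]
For large $n$ we can apply Lemma~\ref{lem_energy} with $\delta=K\eps_n$, and we
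have $C_0K^2\eps_n^2\le1/4$. On $[1,T_n]$ we obtain
\begin{align}
 E_n(t)\le C_0E_0e^{C_0K^2\sigma}\eps_n,\qquad
 t^{-1/4}E_n(t)\le C_0E_0\eps_n.
 \label{est_En}
\end{align}
Put $s_n=\eps_n^2\log T_n$ and
\[
 \beta_n(s,\xi)=\eps_n^{-1}\alpha_n(e^{s/\eps_n^2},\xi),\qquad0\le s\le s_n,
\]
and let $\beta_n(s)=\beta_n(s_n)$ for $s_n\le s\le\sigma$. Then
$\beta_n(0)=e^{i\xi^2/2}\hat\varphi$. The second bound in \eqref{est_En} and
the equality $A_n(T_n)=K\eps_n$ give
\begin{align}
 \|\jb{\xi}^2\beta_n(s_n)\|_{L^\infty}\ge K_0+1.
 \label{large}
\end{align}
Passing to a subsequence, we may assume $s_n\to s_*\in[0,\sigma]$.

\step{Step 1}{Compactness.}
For $0<s<s_n$ and $t=e^{s/\eps_n^2}$, equation \eqref{nls1} reads
\begin{align}
 i\pa_s\beta_n=F_n:=\eps_n^{-3}\,t\,\op{F}\op{U}(-t)N(u_n,\pa_xu_n).
 \label{eq_beta}
\end{align}
By \eqref{decay} and the first bound in \eqref{est_En},
\begin{align}
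 \|\jb{\xi}^3\beta_n(s)\|+\|\jb{\xi}^2\pa_\xi\beta_n(s)\|\le C,\qquad
 \|F_n(s)\|\le C.
 \label{est_beta}
\end{align}
The first inequality confines $\beta_n(s)$ to a compact subset of $L^2$, by
Rellich's theorem. The second makes $\beta_n$ uniformly Lipschitz in $s$ with
values in $L^2$. By the Arzel\`a--Ascoli theorem, a subsequence converges in
$C([0,\sigma];L^2)$ to some $\beta$, which also satisfies the first inequality.
For $b=\beta_n(s)-\beta(s)$ we have
\[
 \|\jb{\xi}^2b\|\le\|b\|^{1/3}\|\jb{\xi}^3b\|^{2/3},\qquad
 \|\jb{\xi}^2b\|_{L^\infty}^2
 \le2\|\jb{\xi}^2b\|\,\|\pa_\xi(\jb{\xi}^2b)\|.
\]
Consequently
\begin{align}
 \jb{\xi}^2\beta_n\to\jb{\xi}^2\beta\quad
 \text{in }C([0,\sigma];L^2\cap L^\infty).
 \label{conv}
\end{align}
In particular $\beta$ is continuous in $(s,\xi)$, and \eqref{large} implies
\begin{align}
 \|\jb{\xi}^2\beta(s_*)\|_{L^\infty}\ge K_0+1.
 \label{large2}
\end{align}

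\step{Step 2}{The limit equation.}
Fix $s\in(0,s_*)$. Then $t=e^{s/\eps_n^2}\to\infty$ as $n\to\infty$. By
\eqref{factor} and the homogeneity of $N$,
\[
 F_n(s)=\op{V}(t)^{-1}\Bigl[e^{-i\omega}
 N\bigl(e^{i\omega}\op{V}(t)\beta_n,\,
 e^{i\omega}\op{V}(t)(i\xi\beta_n)\bigr)\Bigr].
\]
It follows from \eqref{conv}, \eqref{est_beta}, \eqref{est_V} and the strong
convergence of $\op{V}(t)$ that $\op{V}(t)\beta_n\to\beta$ and
$\op{V}(t)(i\xi\beta_n)\to i\xi\beta$ in $L^2\cap L^\infty$. So, by
\eqref{def_nu}, the expression in square brackets equals
\[
 \nu|\beta|^2\beta+e^{2i\omega}\nu_1\beta^3
 +e^{-2i\omega}\nu_2|\beta|^2\cc{\beta}+e^{-4i\omega}\nu_3\cc{\beta}^3
\]
up to an error that tends to zero in $L^2$. Each of the last three terms is a
fixed $L^2$ function times $e^{ict\xi^2}$ with $c\ne0$. Such terms tend to zero
weakly in $L^2$, by the Riemann--Lebesgue lemma in the variable $\xi^2$ on each
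half-line. The factor $\op{V}(t)^{-1}$ does not change weak limits, because its
adjoint tends strongly to the identity. Hence
$F_n(s)\rightharpoonup\nu|\beta(s)|^2\beta(s)$ in $L^2$.

We pair \eqref{eq_beta} with an arbitrary $L^2$ function and integrate in $s$.
By \eqref{est_beta} and dominated convergence,
\[
 \beta(s,\xi)=e^{i\xi^2/2}\hat\varphi(\xi)
 -i\nu(\xi)\int_0^s|\beta(s',\xi)|^2\beta(s',\xi)\,ds'.
\]
By continuity this holds for every $s\in[0,s_*]$ and every $\xi\in\R$. (It is
trivial if $s_*=0$.) Thus $\pa_s|\beta|^2=2(\imagpart\nu)|\beta|^4$. Solving
this equation and using \eqref{def_tau}, we find
\[
 |\beta(s_*,\xi)|^2
 =\frac{|\hat\varphi(\xi)|^2}{1-2s_*|\hat\varphi(\xi)|^2\imagpart\nu(\xi)}
 \le\frac{|\hat\varphi(\xi)|^2}{1-\sigma/\tilde\tau_0}.
\]
Therefore $\|\jb{\xi}^2\beta(s_*)\|_{L^\infty}\le K_0$, which contradicts
\eqref{large2}. Lemma~\ref{lem_apriori} is proved.\qed

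%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{sec_proof}

We use the standard local theory in the following form (see Hayashi--Ozawa
\cite{HO}, and also \cite{Chi1}, \cite{KT}, \cite{HNP}).

\begin{lem}\label{lem_local}
For each $B>0$ there is $T_0>0$ such that, whenever
$\|\psi\|_{H^3}+\|\psi\|_{H^{2,1}}\le B$ and $0<T\le T_0$, the equation
$\op{L}u=N(u,u_x)$ has a unique solution $u\in C([0,T];H^3\cap H^{2,1})$ with
$u(0)=\psi$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $\sigma\in(0,\tilde\tau_0)$, take $K$ and $\eps_0$ from
Lemma~\ref{lem_apriori}, and let $\eps\le\eps_0$. The maximal solution of
\eqref{nls1} is defined on $[1,1+T_\eps)$. Suppose that
$1+T_\eps\le e^{\sigma/\eps^2}$. Since $xu=\op{J}u-itu_x$,
Lemma~\ref{lem_apriori} gives
\[
 \|u(t)\|_{H^3}+\|u(t)\|_{H^{2,1}}\le CtE(t)\le CK\eps(1+T_\eps)^{5/4}
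\]
on the whole interval. The equation is autonomous, so Lemma~\ref{lem_local}
extends the solution uniquely beyond $1+T_\eps$. This contradicts the
definition of $T_\eps$. Hence $T_\eps>e^{\sigma/\eps^2}-1$ for all
$\eps\le\eps_0$, and $\liminf_{\eps\to+0}\eps^2\log T_\eps\ge\sigma$. Letting
$\sigma\uparrow\tilde\tau_0$ proves the theorem, including the case
$\tilde\tau_0=+\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
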